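\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bGa}{\mathbf{\Gamma}}
\renewcommand{\phi}{\varphi}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Homogeneous linear ind-varieties]{Homogeneous linear ind-varieties which are not limits of flag varieties}
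\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a very general hypersurface of any degree in $\mathbf{P}^\infty$ is a homogeneous space of a direct limit of groups $SL(n)$. More generally, to an integer $k$ and a sequence of partitions $\Lambda$ we attach an ind-variety of $k$-dimensional subspaces isotropic for forms of symmetry types $\Lambda$. It is a direct limit of linear embeddings of smooth projective varieties, and it is a homogeneous space of a locally simple ind-group. We classify these ind-varieties up to isomorphism and determine all vector bundles of finite rank on them. There is a continuum of isomorphism classes, and only the classical ones are direct limits of flag varieties.

2020 Mathematics Subject Classification: Primary 14M15, 14M17; Secondary 14J60, 22E65.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A projective variety which is homogeneous under a connected linear algebraic group is a flag variety. Accordingly, the study of locally complete homogeneous spaces of locally simple ind-groups has been the study of direct limits of flag varieties \cite{DiP}, \cite{FP}. For Picard group $\mathbb{Z}$, Penkov and Tikhomirov \cite{PT1} classified all direct limits of linear embeddings of Grassmannians and isotropic Grassmannians. Their list is countable, and all its members are homogeneous. Linear embeddings between these ind-varieties are studied further in \cite{PTs}. The motivation for \cite{PT1} was to find the natural scope of the Barth--Van de Ven--Tyurin--Sato Theorem on the splitting of vector bundles on $\mathbf{P}^\infty$ \cite{BV}, \cite{T}, \cite{S1}.

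This leads to the converse question. Suppose that a direct limit of linear embeddings of smooth projective varieties is a homogeneous space of a locally simple ind-group. Must it belong to the list of \cite{PT1}? We prove that it need not. The ind-Grassmannians $\bG(k)$, $\bG\mathrm{O}(k,\infty)$, $\bG\mathrm{S}(k,\infty)$ are three members of a family $\bG_\Lambda(k)$, in which the bilinear form is replaced by any number of multilinear forms of any degrees and symmetry types.

The main result is Theorem 3 (see Section \ref{sec6}). It asserts that every $\bG_\Lambda(k)$ is a smooth linear ind-variety homogeneous under a locally simple ind-group, that these ind-varieties are pairwise non-isomorphic apart from the obvious coincidences, and that only the three classical series are direct limits of flag varieties. In particular, very general complete intersections of a given multidegree in $\mathbf{P}^\infty$ are all isomorphic, and they are homogeneous spaces. We do not claim that the $\bG_\Lambda(k)$, together with the list of \cite{PT1}, exhaust all homogeneous linear ind-varieties.

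The proof rests on two results. Theorem 1 (see Section \ref{sec3}) is a version of Witt's extension theorem for arbitrary multilinear forms, in which the extensions lie in finite-dimensional simple groups. Theorem 2 (see Section \ref{sec5}) describes all vector bundles of finite rank on $\bG_\Lambda(k)$, and also on any subvariety of $\bG(k)$ given by finitely many equations, however singular. It extends theorems of Tyurin \cite{T} and Sato \cite{S2}. Its Corollary \ref{infinite k} extends results of \cite{PT2} and \cite{E} on linear sections and complete intersections in $\bG(\infty)$.

The closest earlier work on forms is that of Harman and Snowden \cite{HS}. For finitely many forms they prove, by Fra\"{\i}ss\'e theory, that the space called $V_\Lambda$ below exists and is unique, and that isometries between its finite-dimensional subspaces extend to automorphisms. So transitivity of the full automorphism group on isotropic subspaces of a given dimension is due to them. They ask how much of the theory of algebraic groups applies to that group. What Theorem 1 adds is a direct limit of simple algebraic groups with the same transitivity. Its two steps are analogous to Hrushovski's theorem on partial isomorphisms of graphs \cite{Hr} and to Hall's construction of the universal locally finite group \cite{Ha}. Proposition \ref{general} has a probabilistic counterpart for cubic forms over finite fields \cite{N}.

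\section{Preliminaries}\label{sec2}

\subsection{Notation and conventions}
The ground field is $\CC$. Varieties are reduced but may be reducible. Vector spaces have at most countable dimension, and vector bundles have finite rank. We write $G(k,U)$ for the Grassmannian of $k$-dimensional subspaces of $U$, where $k\ge1$. The tautological bundle on $G(k,U)$, and on its subvarieties, is denoted by $S$. If $M$ is a finite-dimensional rational $GL(k)$-module, $S_M$ is the bundle with fibre $M$ associated with the frame bundle of $S$. Thus $S_{\CC^k}=S$.

For ind-varieties and their morphisms we follow \cite{PT1}. A vector bundle on $\bX=\varinjlim X_m$ is a compatible system of bundles on the $X_m$. We call $\bX$ a \textit{smooth linear ind-variety} if it is the direct limit of a chain of closed embeddings of smooth irreducible projective varieties $X_m$ of unbounded dimension, such that $\Pic X_m\simeq\mathbb{Z}$ and the embeddings induce isomorphisms of Picard groups.

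A \textit{locally simple ind-group} $\bGa=\varinjlim\Gamma_n$ is a direct limit of closed embeddings of simple algebraic groups (finite centres are allowed). We say that $\bX$ is a \textit{homogeneous space} of $\bGa$ if $\bGa$ acts on $\bX$ by a morphism of ind-varieties and every $X_m$ lies in a single orbit of some $\Gamma_n$. The $X_m$ are then interlaced with the locally closed subvarieties $\Gamma_nx\simeq\Gamma_n/\mathrm{Stab}_{\Gamma_n}(x)$, for any $x\in\bX$. A \textit{flag variety} is the quotient of a connected semisimple group by a parabolic subgroup.

We use the following known results.

(A) (Sato \cite{S1}, \cite{S2}.) Every vector bundle on $\bG(k)=\varinjlim G(k,\CC^n)$ is isomorphic to some $S_M$.

(B) (\cite[Theorem 2]{PT1}.) A direct limit of linear embeddings of Grassmannians or isotropic Grassmannians of unbounded dimension is isomorphic either to one of $\bG(k)$, $\bG\mathrm{O}(k,\infty)$, $\bG\mathrm{S}(k,\infty)$ with $k$ finite, or to a direct limit of standard extensions $K\mapsto K\oplus W$ of (possibly isotropic) Grassmannians along which both the dimension and the codimension of $K$ tend to infinity.

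(C) (Grothendieck \cite[XI, 3.14]{G}.) A local complete intersection ring which is regular in codimension $\le3$ is factorial.

(D) (Horrocks, see \cite[Chapter I, Theorem 2.3.2]{OSS}.) A bundle on $\PP^3$ is a sum of line bundles if its restriction to some plane is.

\subsection{Spaces with forms}
A \textit{type} is a finite (possibly empty) or infinite sequence $\Lambda=(\lambda_1,\lambda_2,\dots)$ of partitions with $d_i:=|\lambda_i|\ge2$. We realize the Schur functor as $\Sch_{\lambda_i}U=e_iU^{\otimes d_i}$, where $e_i$ is an idempotent Young symmetrizer. A \textit{$\lambda_i$-form} on $U$ is a linear function on $\Sch_{\lambda_i}U$. Equivalently, it is a $d_i$-linear form $\omega_i$ on $U$ with $\omega_i\circ e_i=\omega_i$.

A \textit{$\Lambda$-space} is a vector space with a $\lambda_i$-form $\omega_i$ for each $i$, such that on each finite-dimensional subspace only finitely many $\omega_i$ are nonzero. An \textit{isometric embedding} is an injective linear map compatible with all forms, and an \textit{isometry} is a bijective one. A subspace is \textit{isotropic} if all forms vanish on it.

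\begin{definition}\label{saturated}
Let $V$ be an infinite-dimensional $\Lambda$-space.

(a) $V$ is \textit{saturated} if, for all finite-dimensional $\Lambda$-spaces $K\subset K'$, every isometric embedding $K\to V$ extends to an isometric embedding $K'\to V$.

(b) Let $U\subset V$. A subspace $L\subset V$ is \textit{null over $U$} if $U\cap L=0$ and the forms on $U\oplus L$ are the inverse images of the forms on $U$ under the projection. We call $V$ \textit{conical} if over each finite-dimensional $U\subset V$ there is an infinite-dimensional null subspace.
\end{definition}

\begin{lemma}\label{basic}
(i) Any two saturated $\Lambda$-spaces are isometric.

(ii) An infinite-dimensional $\Lambda$-space is conical if it is saturated, or if $\Lambda$ is finite.
\end{lemma}

\begin{proof}
(i) This is the back-and-forth argument. Fix bases of both spaces. Starting from the zero subspaces, extend an isometry between finite-dimensional subspaces so that alternately its domain and its image contain the next basis vector.

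(ii) It suffices to find a null line $\CC w$ over $U$, since one can then replace $U$ by $U\oplus\CC w$ and repeat. In a saturated space such a line exists by definition. If $\Lambda$ is finite, the condition on a vector $w$ in a fixed complement of $U$ is a finite system of homogeneous equations of positive degrees. The complement is infinite-dimensional, so there is a nonzero solution.
\end{proof}

\subsection{Isotropic Grassmannians of type $\Lambda$}
Let $U$ be a finite-dimensional $\Lambda$-space. By $G_\Lambda(k,U)\subset G(k,U)$ we denote the variety of isotropic subspaces. By $C_\Lambda(k,U)$ we denote the closed subscheme of $\Hom(\CC^k,U)$ given by the equations $\alpha^*\omega_i=0$. It is a $GL(k)$-stable cone. Its open subset of injective maps, with the reduced structure, is the frame bundle of $S$ on $G_\Lambda(k,U)$. For an infinite-dimensional $\Lambda$-space $V$ we put
$$
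\bG_\Lambda(k,V):=\varinjlim G_\Lambda(k,U),
$$
where $U$ runs over any exhaustion of $V$ by finite-dimensional subspaces.

\section{Extension of isometries}\label{sec3}

Let $U$ be a finite-dimensional vector space, and fix the first $s$ terms of $\Lambda$. Set
$$
\hat U:=U\oplus B,\qquad B:=\CC\oplus\bigoplus_{i=1}^s\bigoplus_{j=1}^{d_i}B_{ij},\qquad B_{ij}:=(U^{\otimes(d_i-1)})^*,
$$
and let $\pi:\hat U\to U$ be the projection. (The summand $\CC$ only ensures that $\hat U\ne U$ when $s=0$.) Define $d_i$-linear forms on $\hat U$ by
\begin{equation}\label{Omega}
\Omega_i\bigl((u_1,b_1),\dots,(u_{d_i},b_{d_i})\bigr):=\sum_{j=1}^{d_i}(b_j)_{ij}(u_1,\dots,u_{j-1},u_{j+1},\dots,u_{d_i}).
\end{equation}
We make $\hat U$ a $\Lambda$-space with the forms $\Omega_i\circ e_i$ for $i\le s$ and $0$ for $i>s$. The natural action of $GL(U)$ on $\hat U$ preserves each $\Omega_i$.

A linear map $\tau:U\to B$ is the same as a linear function on $U$ together with an arbitrary collection of $d_i$-linear forms
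$$
\tau_{ij}(u_1,\dots,u_{d_i}):=\tau(u_j)_{ij}(u_1,\dots,u_{j-1},u_{j+1},\dots,u_{d_i}).
$$
The inverse image of $\Omega_i$ under $(u,b)\mapsto(u,b+\tau(u))$ is $\Omega_i+\pi^*\sum_j\tau_{ij}$. Let $N$ be the unipotent group of those transformations for which $\sum_j\tau_{ij}=0$ for all $i$. Then
$$
Q(U):=N\rtimes SL(U)\subset SL(\hat U)
$$
preserves all $\Omega_i$, and so consists of isometries of $\hat U$.

\begin{lemma}\label{shear}
Let $\dim K<\dim U$, and let $\alpha,\beta:K\to\hat U$ be linear maps such that $\pi\alpha$ and $\pi\beta$ are injective and $\alpha^*\Omega_i=\beta^*\Omega_i$ for $i\le s$. Then $\beta=g\alpha$ for some $g\in Q(U)$.
\end{lemma}

\begin{proof}
After applying an element of $SL(U)$ we have $\pi\alpha=\pi\beta$, and we use this map to regard $K$ as a subspace of $U$. The difference $\delta:=\beta-\alpha$ maps $K$ to $B$. It gives forms $\delta_{ij}$, defined on those $d_i$-tuples of vectors of $U$ whose $j$-th entry is in $K$. On $K^{\otimes d_i}$ we have $\sum_j\delta_{ij}=\beta^*\Omega_i-\alpha^*\Omega_i=0$. We must extend $\delta$ to $\tau:U\to B$ so that $\sum_j\tau_{ij}=0$ on $U^{\otimes d_i}$.

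Extend the component of $\delta$ in $\CC$ arbitrarily. Fix $i$ and write $U=K\oplus D$. Then $U^{\otimes d_i}=\bigoplus_JT_J$, where $J\subset\{1,\dots,d_i\}$ and $T_J$ has the factor $D$ exactly at the places in $J$. The requirement $\tau|_K=\delta$ prescribes $\tau_{ij}$ on $T_J$ for $j\notin J$, and leaves it free for $j\in J$. If $J\ne\emptyset$, at least one form is free on $T_J$, and we choose it to make the sum zero. On $T_\emptyset$ the sum is already zero.
\end{proof}

Suppose now that $\eta=(\eta_1,\dots,\eta_s)$ is a collection of $\lambda_i$-forms on $U$. Define
$$
\iota_\eta:U\to\hat U,\qquad u\mapsto(u,b),\qquad b_{i1}:=\eta_i(u,\cdot,\dots,\cdot),
$$
all other components of $b$ being zero. By (\ref{Omega}),
\begin{equation}\label{iota}
\iota_\eta^*\Omega_i=\eta_i.
\end{equation}
Hence $\iota_\eta$ is an isometric embedding of $(U,\eta)$. It commutes with every element of $GL(U)$ which preserves $\eta$.

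\begin{maintheorem}
For every type $\Lambda$ there exist a saturated $\Lambda$-space $V_\Lambda$, an exhaustion $U_1\subset U_2\subset\dots$ of $V_\Lambda$ by finite-dimensional subspaces, and closed embeddings $SL(U_m)\hookrightarrow SL(U_{m+1})$, with the following properties.

(i) The locally simple ind-group $\bGa_\Lambda:=\varinjlim SL(U_m)$ acts on $V_\Lambda$ by isometries. For $n>m$, the subspace $U_n$ is a rational $SL(U_m)$-submodule.

(ii) Every isometry between two proper subspaces of $U_m$ is induced by an element of $SL(U_{m+1})\subset\bGa_\Lambda$.
\end{maintheorem}

\begin{proof}
Let $U_1=\CC^2$ with zero forms. Assume that the $\Lambda$-space $(U_m,\omega)$ is constructed and that $\omega_i=0$ on $U_m$ for $i>m$. Put $U_{m+1}:=\hat U_m$, using all terms $\lambda_i$ of $\Lambda$ with $i\le m$, and embed $U_m$ in $U_{m+1}$ by $\iota_\omega$. Let $V_\Lambda:=\bigcup_mU_m$. The natural representation of $SL(U_m)$ on $\hat U_m$ is a closed embedding $SL(U_m)\hookrightarrow SL(U_{m+1})$.

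Let $g\in SL(U_m)$ and let $g_n$ be its image in $SL(U_n)$. For $n>m$ the map $g_n$ is an isometry of $U_n$, and therefore $g_{n+1}\iota_\omega=\iota_\omega g_n$. The maps $g_n$, $n>m$, thus define an isometry of $V_\Lambda$. This proves (i). For the same reason, if $g$ is itself an isometry of $U_m$, then its action on $V_\Lambda$ restricts to $g$ on $U_m$. In particular, $Q(U_m)\subset SL(U_{m+1})$ acts on the subspace $U_{m+1}$ of $V_\Lambda$ in the original way.

Let $h:K\to K_1$ be an isometry between proper subspaces of $U_m$. By (\ref{iota}), the maps $\iota_\omega|_K$ and $\iota_\omega h$ satisfy the hypotheses of Lemma \ref{shear}. This gives (ii).

It remains to check that $V_\Lambda$ is saturated. Let $K\subset K'$ and $\alpha:K\to V_\Lambda$ be as in Definition \ref{saturated}. Choose $m$ such that $\alpha(K)\subset U_m$, $\dim K'<\dim U_m$, and the forms with index $i>m$ vanish on $K'$. Choose a linear injection $\gamma:K'\to U_m$, and let $\eta$ be the inverse image of the forms of $K'$ under a left inverse of $\gamma$. By (\ref{iota}), the inverse image of $\Omega_i$ under $\beta:=\iota_\eta\gamma$ is the $i$-th form of $K'$. Lemma \ref{shear} yields $g\in Q(U_m)$ with $g\beta|_K=\iota_\omega\alpha$. Then $g\beta:K'\to U_{m+1}$ is the required extension.
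\end{proof}

\begin{remark}
If $\Lambda$ is finite and all $d_i=2$, then $\hat U$ is a sum of natural, conatural and trivial $SL(U)$-modules. So $\bGa_\Lambda$ is a diagonal ind-group in the sense of \cite{BZ}, \cite{FP}. For one quadratic form the construction is a variant of the familiar interlacing $SL(U)\subset SO(U\oplus U^*)\subset SL(U\oplus U^*)$.
\end{remark}

\section{Standard ind-Grassmannians of type $\Lambda$}\label{sec4}

\begin{definition}
The \textit{standard ind-Grassmannian of type $\Lambda$} is the ind-variety $\bG_\Lambda(k):=\bG_\Lambda(k,V_\Lambda)$.
\end{definition}

By Lemma \ref{basic},(i), any saturated $\Lambda$-space can be used in place of $V_\Lambda$.

\begin{example}\label{classical}
For $\Lambda=\emptyset$, $((2))$, $((1,1))$ we obtain respectively $\bG(k)$, $\bG\mathrm{O}(k,\infty)$, $\bG\mathrm{S}(k,\infty)$. Indeed, a finite-dimensional space with a symmetric or skew-symmetric bilinear form embeds in a non-degenerate one. So in the last two cases $V_\Lambda$ is exhausted by non-degenerate subspaces.
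\end{example}

We first show that $\bG_\Lambda(k)$ has an exhaustion by smooth varieties. In this section $P$ stands for the functor $\bigoplus_{i\le s}\Sch_{\lambda_i}$, where $s$ is finite. A collection of forms $\omega_1,\dots,\omega_s$ on $U$ is then an element $\omega\in P(U)^*$. For two subspaces of a vector space one has $P(K_1)\cap P(K_2)=P(K_1\cap K_2)$. Hence every $\xi\in P(U)$ has a \textit{support}, the smallest subspace $K$ with $\xi\in P(K)$.

\begin{lemma}\label{bertini}
Let $\dim U<\infty$ and $\omega\in P(U)^*$. Let $U'\supset U$ have sufficiently large finite dimension, and let $\omega'\in P(U')^*$ be a general extension of $\omega$. Then the morphism
$$
\Phi:\Hom(\CC^k,U')\to P(\CC^k)^*,\qquad\alpha\mapsto\alpha^*\omega',
$$
is smooth at every injective $\alpha$ with $\Phi(\alpha)=0$.
\end{lemma}

\begin{proof}
Tangent vectors at an injective $\alpha$ have the form $x\alpha$ with $x\in\mathfrak{gl}(U')$. So if $\Phi(\alpha)=0$ and $\Phi$ is not smooth at $\alpha$, there is a nonzero $\xi\in P(\operatorname{im}\alpha)$ such that
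\begin{equation}\label{bad}
\omega'(x\cdot\xi)=0\quad\text{for all }x\in\mathfrak{gl}(U').
\end{equation}
Its support $K$ is isotropic, of dimension $r$ with $1\le r\le k$. Note that $x\cdot\xi$ depends only on $x|_K$. Let $A$ be the affine space of all extensions $\omega'$. We show that, for each $r$, a general $\omega'\in A$ admits no such pair $(K,\xi)$.

Consider first the open subset of $G(r,U')$ on which $K\cap U=0$. For such $K$ the restriction $A\to P(K)^*$ is surjective, since $P(K)\cap P(U)=0$. By generic smoothness, the section of $P(S)^*$ defined by a general $\omega'$ is transversal to the zero section over this subset. Its derivative at a zero $K$ sends $x$ to the function $\xi\mapsto\omega'(x\cdot\xi)$. Surjectivity of the derivative excludes (\ref{bad}).

Now let $K\cap U\ne0$. The pairs $(K,\xi)$ of this kind form a family of dimension at most
\begin{equation}\label{count}
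\dim U+(r-1)\dim U'+\dim P(\CC^r).
\end{equation}
Fix one of them and write $U'=(K+U)\oplus L$. For $x\in\Hom(K,L)$, the tensor $x\cdot\xi$ has degree one in $L$. It is a sum of terms obtained by applying $x$ at a single place, and terms belonging to different places lie in independent subspaces. So $x\cdot\xi=0$ implies $\xi\in P(\ker x)$, whence $x=0$. Thus $x\mapsto x\cdot\xi$ embeds $\Hom(K,L)$ in $P(U')/P(U)$. Consequently (\ref{bad}) imposes at least $r(\dim U'-\dim U-r)$ independent linear conditions on $A$. For large $\dim U'$ this number exceeds (\ref{count}).
\end{proof}

\begin{proposition}\label{smooth}
For given $k$ and $\Lambda$ there exist an exhaustion $V_1\subset V_2\subset\dots$ of $V_\Lambda$ by finite-dimensional subspaces, and integers $s_1\le s_2\le\dots$ tending to the length of $\Lambda$, such that:

(i) $\omega_i=0$ on $V_m$ for $i>s_m$;

(ii) $C_m:=C_\Lambda(k,V_m)$ is a normal irreducible complete intersection of codimension $c_m:=\sum_{i\le s_m}\dim\Sch_{\lambda_i}\CC^k$ in $\Hom(\CC^k,V_m)$, and the non-injective maps have codimension at least $4$ in $C_m$;

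(iii) $X_m:=G_\Lambda(k,V_m)$ is smooth and irreducible, $\dim X_m\ge m$, and $\Pic X_m$ is freely generated by $\OO(1):=\det S^*$.
\end{proposition}

\begin{proof}
Put $V_0=0$, $s_0=0$ and $U:=V_{m-1}+U_m$. Choose $s_m\ge s_{m-1}$ so that the first $s_m$ terms of $\Lambda$ include all terms with index $\le m$ and all terms whose forms are nonzero on $U$. Apply Lemma \ref{bertini} with $s=s_m$ and $\dim U'\ge c_m+k+m+3$. Equip $U'$ with the forms $\omega'$, and with zero forms for $i>s_m$. Since $V_\Lambda$ is saturated, the inclusion of $U$ extends to an isometric embedding of $U'$. Let $V_m$ be its image.

The cone $C_m$ is given by $c_m$ equations. By Lemma \ref{bertini}, its open subset $C_m^\circ$ of injective maps is smooth of codimension $c_m$. The non-injective maps have codimension $\dim V_m-k+1\ge c_m+4$ in $\Hom(\CC^k,V_m)$, so they contain no component of $C_m$. Hence $C_m$ is a complete intersection which is regular in codimension $\le3$. It is therefore normal. Being a cone, it is connected, and so it is irreducible. This proves (ii). It also shows that $X_m=C_m^\circ/GL(k)$ is smooth and irreducible of dimension $k(\dim V_m-k)-c_m\ge m$.

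The class group of a normal cone coincides with that of the local ring at its vertex, so it vanishes by (C). Thus $\Pic C_m^\circ=0$. The invertible functions on $C_m^\circ$ extend to $C_m$, so they are constant. Therefore every $GL(k)$-linearized line bundle on $C_m^\circ$ is given by a character of $GL(k)$. In other words, $\Pic X_m$ is generated by the ample bundle $\det S^*$.
\end{proof}

Next we show that, for finite $\Lambda$, very general forms define the standard ind-Grassmannian. Let $V$ have a basis $v_1,v_2,\dots$. By the \textit{coefficients} of a $\lambda$-form on $V$ we mean its values on the basis of $\Sch_\lambda V$ indexed by semistandard tableaux.

\begin{proposition}\label{general}
Let $\Lambda=(\lambda_1,\dots,\lambda_s)$. If the coefficients of the forms $\omega_1,\dots,\omega_s$ on $V$ are algebraically independent over $\mathbb{Q}$, then $V$ is saturated. In particular, $\bG_\Lambda(k,V)\simeq\bG_\Lambda(k)$ for all $k$.
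\end{proposition}

\begin{proof}
Set $V^n:=\Span(v_1,\dots,v_n)$. Let $K\subset V^n$, and let $K'=K\oplus D$ be a finite-dimensional $\Lambda$-space extending $K$. Put $U:=V^n\oplus D$. Inside $P(U)$ we have $P(V^n)\cap P(K')=P(K)$, so the forms on $V^n$ and $K'$ have a common extension $\eta\in P(U)^*$. Write $P(U)=P(V^n)\oplus P^+$, where $P^+$ is the part of positive degree in $D$. For $n'>n$, $L:=\Span(v_{n+1},\dots,v_{n'})$ and $\theta\in P(V^{n'})^*$, consider
$$
\Psi_\theta:\Hom(D,L)\to(P^+)^*,\qquad\phi\mapsto\bigl((\mathrm{id}\oplus\phi)^*\theta\bigr)|_{P^+}.
$$
We need an injective $\phi$ with $\Psi_\omega(\phi)=\eta|_{P^+}$.

Let $O$ be the set of those $\theta$ for which $\Psi_\theta$ is smooth at some injective $\phi_0$ with $\Psi_\theta(\phi_0)=0$. For $\theta\in O$, the image under $\Psi_\theta$ of the set of injective maps contains a neighbourhood of $0$. This image is also stable under the action of $\CC^*$ induced by scaling $D$, which contracts $(P^+)^*$ to $0$. So it is all of $(P^+)^*$. It thus suffices to prove that $\omega|_{V^{n'}}\in O$ for large $n'$.

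The pairs $(\theta,\phi_0)$ as above form a scheme which is smooth over $P(V^{n'})^*$ and is defined over $\mathbb{Q}$. Hence $O$ is open and defined over $\mathbb{Q}$. By the hypothesis on the coefficients, we only have to show that $O\ne\emptyset$.

Choose $n'=\dim\hat U$ and identify $L$ with $D\oplus B$, so that $V^{n'}=\hat U$. Let $\theta=(\Omega_i\circ e_i)_i$, and let $\phi_0$ be the inclusion of $D$. For $\tau\in\Hom(D,B)$, extended by zero to $V^n$, formula (\ref{Omega}) gives
$$
\Psi_\theta(\phi_0+\tau)=\Bigl(\sum_j\tau_{ij}\Bigr)_i\Big|_{P^+}.
$$
This is linear in $\tau$. It is surjective, because a $d_i$-linear form on $U$ vanishing on $(V^n)^{\otimes d_i}$ is a sum over $j$ of forms vanishing whenever the $j$-th argument is in $V^n$. Therefore $\theta\in O$.
\end{proof}

\begin{remark}
Smoothness cannot replace the hypothesis of Proposition \ref{general}. For the Fermat cubic $\sum x_j^3=0$ in $\mathbf{P}^\infty$, the rank of the polar quadric of a point equals the number of its nonzero coordinates. So no group of linear transformations acts transitively on this cubic.
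\end{remark}

\section{Vector bundles of finite rank}\label{sec5}

\begin{maintheorem}
Let $V$ be a conical $\Lambda$-space; for instance, let $V=V_\Lambda$, or let $V$ be any infinite-dimensional space with finitely many forms. Then every vector bundle on $\bG_\Lambda(k,V)$ is isomorphic to $S_M$ for a $GL(k)$-module $M$, unique up to isomorphism.
\end{maintheorem}

Call a subvariety $Y\subset\bG_\Lambda(k,V)$ \textit{good} if $Y=G_\Lambda(k,U\oplus L)$, where $U$ and $L$ are finite-dimensional, $L$ is null over $U$, and $\dim L\ge k+2$. Since $V$ is conical, $\bG_\Lambda(k,V)$ is the direct limit of a chain of good subvarieties.

\begin{lemma}\label{good}
A good subvariety $Y$ is connected, and $H^1(Y,S_M)=0$ for all $M$. The bundle $S_M|_Y$ determines $M$ up to isomorphism.
\end{lemma}

\begin{proof}
The frame bundle $F$ of $S|_Y$ is an open subset of the affine cone
$$
C:=C_\Lambda(k,U)_{\mathrm{red}}\times\Hom(\CC^k,L).
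$$
Its complement projects into the set of non-injective maps $\CC^k\to L$, which has codimension at least $3$. The ideal of the latter set contains a regular sequence of length $3$, and this sequence stays regular on $C$. By the depth criterion for local cohomology, $H^0(F,\OO)=\CC[C]$ and $H^1(F,\OO)=0$. The morphism $F\to Y$ is affine and $GL(k)$ is reductive, so
$$
H^q(Y,S_M)=(H^q(F,\OO)\otimes M)^{GL(k)}.
$$
It follows that $H^1(Y,S_M)=0$ and $H^0(Y,\OO)=\CC$.

Finally, $Y$ contains $G(k,L)$. On $G(k,L)$ the bundles $S_M$ with $M$ irreducible are indecomposable and pairwise non-isomorphic. The last assertion follows from the Krull--Schmidt theorem.
\end{proof}

\begin{lemma}\label{glue}
Let $\bX$ be the direct limit of a chain of closed embeddings of non-empty connected projective varieties $Y_m$. If two bundles $\bE,\bE'$ on $\bX$ are isomorphic on each $Y_m$, then $\bE\simeq\bE'$.
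\end{lemma}

\begin{proof}
The spaces $H_m:=\Hom(\bE|_{Y_m},\bE'|_{Y_m})$ are finite-dimensional, so they satisfy the Mittag-Leffler condition. Thus the image of $\varprojlim H_m$ in $H_1$ equals the image of some $H_n$. Hence there is $f:\bE\to\bE'$ which is an isomorphism on $Y_1$. On $Y_m$, the determinant of $f$ is a section of a trivial line bundle. It is therefore a constant, and this constant is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Let $\bE$ be a bundle on $\bX:=\bG_\Lambda(k,V)$. By Lemmas \ref{good} and \ref{glue}, it is enough to prove that the restriction of $\bE$ to any good subvariety $Y=G_\Lambda(k,W)$ has the form $S_M$.

Let $A$ have a basis $a_0,a_1,\dots$, and let $A':=\Span(a_1,a_2,\dots)$. Identify $W$ with $W\otimes a_0$, and identify an infinite-dimensional null subspace over $W$ with $W\otimes A'$. Then $W\otimes A\subset V$, and the forms on $W\otimes A$ are inverse images under the projection to $W\otimes a_0$. For $K\in Y$ and $a\in A$, this projection maps $K\otimes a$ into $K$. So we obtain a morphism
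$$
\mu:Y\times\PP(A)\to\bX,\qquad(K,[a])\mapsto K\otimes a,
$$
and $\mu^*S=S\boxtimes\OO(-1)$.

The subspace $W\otimes A'$ is isotropic, so all its $k$-dimensional subspaces form a copy of $\bG(k)$ in $\bX$. By (A), the restriction of $\bE$ to this copy is some $S_M$. Write $M=\bigoplus_jM_j$, where a scalar matrix $t$ acts on $M_j$ by $t^{-j}$. Let $\PP^3$ be spanned by $a_0,\dots,a_3$, and $\PP^2$ by $a_1,a_2,a_3$. Put $E:=\mu^*\bE|_{Y\times\PP^3}$. Then
\begin{equation}\label{plane}
E|_{Y\times\PP^2}\simeq\bigoplus_jS_{M_j}\boxtimes\OO(j).
\end{equation}
By (D), $E|_{\{K\}\times\PP^3}\simeq\bigoplus_j\OO(j)^{\oplus\dim M_j}$ for every $K\in Y$.

We now use a relative filtration, in the spirit of \cite{DP}. Let $p:Y\times\PP^3\to Y$ be the projection, and let $j$ be maximal with $M_j\ne0$. By the base change theorem, $E_j:=p_*(E(-j))$ is locally free, and the evaluation map makes $E_j\boxtimes\OO(j)$ a subbundle of $E$. Repeating this with the quotient, we obtain a filtration of $E$ whose successive quotients are $E_j\boxtimes\OO(j)$, in decreasing order of $j$.

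A bundle on $Y\times\PP^2$ has at most one filtration of this kind, since the same procedure recovers it. Comparison with (\ref{plane}) gives $E_j\simeq S_{M_j}$. Restricting instead to $Y\times\{[a_0]\}$, we see that $\bE|_Y$ has a filtration with quotients $S_{M_j}$. It splits by Lemma \ref{good}. Hence $\bE|_Y\simeq S_M$.
\end{proof}

\begin{corollary}\label{infinite k}
Let $\bG$ be one of the ind-Grassmannians $\bG(\infty)$, $\bG\mathrm{O}(\infty,\infty)$, $\bG\mathrm{S}(\infty,\infty)$ of \cite{PT1}. Let $\bX\subset\bG$ be the common zero set of finitely many sections of positive powers of $\OO(1)$. Then every vector bundle $\bE$ on $\bX$ is a direct sum of line bundles $\OO(j)$.
\end{corollary}

\begin{proof}
By \cite[Section 4]{PT1}, $\bG$ does not depend on the chain of standard extensions which defines it. We take a chain of the form
$$
V_{n_{m+1}}=V_{n_m}\oplus\hat W_m\oplus Z_m,\qquad K\mapsto K\oplus W_m,
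$$
with $0\ne W_m\subset\hat W_m$ and $\dim Z_m=2$; in the isotropic cases the sums are orthogonal. Let the $m$-th term consist of subspaces of dimension $k_m$. The (isotropic) $k_m$-dimensional subspaces of $V:=V_{n_m}\oplus Z_m\oplus Z_{m+1}\oplus\dots$ form a linearly embedded copy $\bG_m\subset\bG$ of $\bG(k_m)$, $\bG\mathrm{O}(k_m,\infty)$ or $\bG\mathrm{S}(k_m,\infty)$. It contains the $m$-th term.

A section of $\OO(d)$ on $\bG_m$ is given by a $(d^{k_m})$-form on $V$. Indeed, this holds at each sufficiently large finite level by the Borel--Weil theorem, and inverse limits of finite-dimensional spaces are exact. So for $k_m\ge2$ Theorem 2 applies to $\bX\cap\bG_m$. If $k_m>\operatorname{rk}\bE$, every $GL(k_m)$-module of dimension $\operatorname{rk}\bE$ is a sum of powers of the determinant. Hence $\bE|_{\bX\cap\bG_m}$ is a sum of bundles $\OO(j)$.

Now $\bX$ is the direct limit of a chain of good subvarieties of the $\bX\cap\bG_m$. Each of them contains a projective line, so the integers $j$ and their multiplicities do not depend on $m$. Lemma \ref{glue} completes the proof.
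\end{proof}

\section{Classification of standard ind-Grassmannians of type $\Lambda$}\label{sec6}

We can now prove the main result. Denote by $\Lambda_k$ the subsequence of $\Lambda$ formed by the partitions with at most $k$ rows.

\begin{maintheorem}
(i) For all $k$ and $\Lambda$, the ind-variety $\bG_\Lambda(k)$ is a smooth linear ind-variety and a homogeneous space of the locally simple ind-group $\bGa_\Lambda$.

(ii) $\bG_\Lambda(k)\simeq\bG_{\Lambda'}(k')$ if and only if $k=k'$ and the sequences $\Lambda_k$, $\Lambda'_k$ coincide up to order.

(iii) $\bG_\Lambda(k)$ is isomorphic to a direct limit of closed embeddings of flag varieties if and only if $\Lambda_k$ is one of $\emptyset$, $((2))$, $((1,1))$.
\end{maintheorem}

\begin{proof}
(i) The first assertion is Proposition \ref{smooth},(iii). By Theorem 1,(i), the group $\bGa_\Lambda$ acts on $\bG_\Lambda(k)$ by a morphism of ind-varieties. Any two isotropic subspaces of the same dimension are isometric. So, by Theorem 1,(ii), $G_\Lambda(k,U_m)$ lies in one orbit of $SL(U_{m+1})$ as soon as $\dim U_m>k$.

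(ii) A form whose partition has more than $k$ rows vanishes on every $k$-dimensional subspace. Forgetting such forms therefore does not change $\bG_\Lambda(k)$. It turns $V_\Lambda$ into a saturated $\Lambda_k$-space, since in Definition \ref{saturated} the forgotten forms can be extended from $K$ to $K'$ by a projection. Together with Lemma \ref{basic},(i), this proves sufficiency. Necessity is Lemma \ref{non-isom} below.

(iii) Sufficiency follows from (ii) and Example \ref{classical}. Necessity follows from these and Lemma \ref{flags} below.
\end{proof}

\begin{lemma}\label{non-isom}
If there is an isomorphism $\phi:\bG_\Lambda(k)\to\bG_{\Lambda'}(k')$, then $k=k'$, and each partition occurs the same number of times (possibly infinite) in $\Lambda_k$ and in $\Lambda'_k$.
\end{lemma}

\begin{proof}
Let $S'$ be the tautological bundle on $\bG_{\Lambda'}(k')$. By Theorem 2, $\phi^*S'$ is associated with $S$ via a homomorphism $\rho:GL(k)\to GL(k')$. Likewise $(\phi^{-1})^*S$ is associated with $S'$ via some $\rho':GL(k')\to GL(k)$. The uniqueness in Theorem 2 shows that $\rho'\rho$ and $\rho\rho'$ are inner automorphisms. Hence $k=k'$ and $\rho$ is an automorphism of $GL(k)$. Thus $\phi^*S'$ is isomorphic to $S$ or to $S^*$. The second case is impossible, because $\phi^*\det(S')^*$ is ample on every $X_m$.

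So $\phi^*S'\simeq S$, and $\phi$ lifts to a $GL(k)$-equivariant isomorphism of frame bundles. Take exhaustions of both ind-varieties as in Proposition \ref{smooth}. By part (ii) of that proposition, the algebra of regular functions on the frame bundle over $X_m$ is $R_m:=\CC[C_m]$. Its grading is given by the centre of $GL(k)$. Consequently $\{R_m\}$ and the corresponding system $\{R'_m\}$ are isomorphic as pro-objects in the category of graded $GL(k)$-algebras. That is, after passing to subsequences, they are interlaced by homomorphisms whose consecutive compositions are the restriction maps.

For a graded algebra $R$ generated by its degree one part $R^1$, put
$$
T(R):=I/R^1I,\qquad I:=\ker(\Sym R^1\to R).
$$
This is a functor of $R$. Since all $d_i\ge2$, we have $R_m^1=\Hom(\CC^k,V_m)^*$. The $c_m$ homogeneous equations of $C_m$ form a regular sequence, so they generate its ideal minimally. Therefore
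$$
T(R_m)=\bigoplus_{i\le s_m}\Sch_{\lambda_i}\CC^k.
$$
By Proposition \ref{smooth},(i), the map $T(R_{m+1})\to T(R_m)$ is the natural projection. It follows that the $GL(k)$-module
$$
\varinjlim T(R_m)^*=\bigoplus_i(\Sch_{\lambda_i}\CC^k)^*
$$
is isomorphic to the analogous module for $\Lambda'$. The modules $\Sch_\lambda\CC^k$, for $\lambda$ with at most $k$ rows, are irreducible and pairwise non-isomorphic. The lemma follows by comparing multiplicities.
\end{proof}

\begin{lemma}\label{flags}
If $\bX=\bG_\Lambda(k)$ is a direct limit of closed embeddings of flag varieties, then $\bX$ is isomorphic to $\bG(k')$, $\bG\mathrm{O}(k',\infty)$ or $\bG\mathrm{S}(k',\infty)$ for some finite $k'$.
\end{lemma}

\begin{proof}
By a line we mean a smooth rational curve of degree one with respect to $\OO(1)$. Let $K,K'\in\bX$, and let $L$ be a $k$-dimensional null subspace over $K+K'$. Then $K\oplus L$ and $K'\oplus L$ are isotropic, so $\bX$ contains $G(k,K\oplus L)$ and $G(k,K'\oplus L)$. Hence any two points of $\bX$ are joined by a chain of at most $2k$ lines.

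Let $X_m$ be as in Proposition \ref{smooth}, with $m$ so large that $X_m$ contains a line $\ell$. By assumption $X_m\subset F\subset X_{m'}$ for a flag variety $F$ and some $m'$. The class of $\ell$ in $F$ is a non-negative integral combination of classes of Schubert curves, each of which has positive degree. So it is the class of a single Schubert curve. Let $F\to F'$ be the projection of flag varieties which contracts this Schubert curve and no other. Its fibres are flag varieties with Picard group $\mathbb{Z}$.

The inverse image on $X_m$ of an ample bundle on $F'$ has degree zero on $\ell$. It is trivial, as $\Pic X_m=\mathbb{Z}\OO(1)$. Thus $X_m$ lies in one fibre $F_0$. The bundle $\OO(1)$ generates $\Pic F_0$, because $\ell\subset F_0$.

Repeating this for larger $m$, we present $\bX$ as a direct limit of linear embeddings of flag varieties with Picard group $\mathbb{Z}$. Their dimensions are unbounded, so almost all of them are Grassmannians or isotropic Grassmannians, and (B) applies. It remains to exclude the second alternative in (B). In that case $\dim K/(K\cap K')$ is preserved by standard extensions and defines an unbounded metric on the direct limit. A line has Pl\"ucker degree at most $2$, so any two of its points are at distance at most $2$. Hence there is no bound on the number of lines needed to join two points. This contradicts the first paragraph.
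\end{proof}

We conclude with the case $k=1$.

\begin{corollary}
(i) Let $f_1,\dots,f_s$ be forms of degrees $d_1,\dots,d_s\ge2$ in countably many variables, whose coefficients are algebraically independent over $\mathbb{Q}$. Their common zero set in $\mathbf{P}^\infty$ is a smooth linear ind-variety and a homogeneous space of a locally simple ind-group. Its isomorphism class depends only on the multidegree, and determines it. It is not a direct limit of flag varieties unless $s=0$, or $s=1$ and $d_1=2$.

(ii) There is a continuum of pairwise non-isomorphic smooth linear ind-varieties which are homogeneous spaces of locally simple ind-groups and on which every vector bundle is a direct sum of line bundles.
\end{corollary}

\begin{proof}
For (i), apply Proposition \ref{general} and Theorem 3 to $\Lambda=((d_1),\dots,(d_s))$. For (ii), apply Theorems 2 and 3 to $\Lambda=((d))_{d\in D}$, where $D$ runs over the subsets of $\{2,3,\dots\}$.
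\end{proof}

\end{document}
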